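\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{example}{Example}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\E}{{\bf E}}
\newcommand{\Id}{\mathrm{Id}}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\i}{\mathrm{i}}

\title[Curved flight paths in SAR]{For speckled scenes, a curved flight path in SAR is better than a straight one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider integrals of a scene $f$ over spheres centered on a curve $\gamma\subset\R^3$, in the standard speckle model of SAR. The scene is Gaussian, and the image to be recovered is its local power $\sigma$. The high frequency part of one realization of the data determines the spherical means of $\sigma$ with centers on all tangent lines of $\gamma$. It follows that every curved level flight, however short, determines both the terrain and its reflectivity. This three dimensional recovery is Lipschitz stable if and only if the tangent lines cover the plane of the flight. Over flat ground, every curved track removes the left--right ambiguity, with an $L^2$ stability constant of the exact order $1/\theta$, where $\theta$ is the change of heading. For nondegenerate scenes the flight path is determined as well: over flat ground whenever the track has nonzero curvature, and for such level flights over unknown terrain exactly when the path is not a conic.
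\end{abstract}

\maketitle

\section{Introduction}
A Synthetic Aperture Radar (SAR) moves along a curve $\gamma(s)$ in $\R^3$ and records echoes from a scene $f$. If the antenna is not directed and multiple scattering is neglected, the data are, up to a known function of the range $r$,
\begin{equation}\label{R}
R_\gamma f(r,s)=\int_{|y-\gamma(s)|=r}f(y)\,\d S_y .
\end{equation}
For a scene on flat ground this is equivalent to the circular transform with centers on the ground track of $\gamma$. A straight path cannot tell left from right, and it cannot measure the height of the terrain. We ask whether a curved path can, and whether it can do so stably.

The known answers on stability are mostly negative. Over flat ground, a curved track determines a compactly supported $f$, by the theorem of Agranovsky and Quinto \cite{AQ}. Nolan and Cheney saw numerically that curvature weakens the mirror artifacts \cite{NC03}, but found that the artifacts are given by an operator of the same order as the true image \cite{NC04}. Stefanov and Uhlmann \cite{SU} showed that no processing removes them. A singularity whose line meets the track once is canceled by a unitary image of it at the mirror point, whatever the curvature. Their positive results use lines that meet the track more than once. Non-flat ground is treated in \cite{Caday,Homan}. If $f$ is an arbitrary function of three variables, even uniqueness fails, for a circular path for instance; see Remark~\ref{rem_det}.

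These results concern the complex reflectivity $f$. For natural terrain, a SAR image displays a different quantity. Each resolution cell contains many scatterers with unrelated phases, so $f$ is modeled by an uncorrelated Gaussian field, called speckle, and the image is its local power $\sigma$; see \cite{Goodman,OQ}. Our problem is to recover $\sigma$ from the singularities of a \emph{single} realization of $R_\gamma f$. We let $\sigma$ be a measure in $\R^3$, so that it describes an unknown terrain together with its reflectivity, or a volume such as a forest.

For this problem a curved path is better than a straight one in three ways. First, it determines the three dimensional scene (Theorem~\ref{thm_uniq}), and we find all level paths for which it does so stably (Theorem~\ref{thm_3D}). A figure eight is such a path, while a circle is not. Second, over flat ground every curved track separates left from right with Lipschitz stability, and the constant is inversely proportional to the angle through which the aircraft turns (Theorem~\ref{thm_flat}). Thus the artifacts do become weaker with curvature, in a precise sense. Third, the path does not have to be known (Theorem~\ref{thm_auto}). This is a uniqueness theorem for the autofocus problem. The reason for all three is that a curve acts on $\sigma$ like a \emph{two dimensional} array of antennas, filling the union of its tangent lines.

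Several ingredients have predecessors. Theorem~\ref{thm_corr} is a single realization form of delay--Doppler mapping \cite{Green}. Averaging over frequency to recover the local strength of a random field is the method of Lassas, P\"aiv\"arinta and Saksman \cite{LPS}; see also \cite{HLP}, where circular transforms of the strength appear. Those works use open sets of sensors. In practice, curved apertures are used to find heights \cite{KC,POC}, and changes of heading are used against the left--right ambiguity of towed sonar arrays \cite{Wagstaff}. We do not know of earlier results like Theorems~\ref{thm_3D}--\ref{thm_auto}. Other borrowed ideas are credited where they are used.

The model has limits. It assumes that the mean power of a scatterer does not depend on the direction from which it is seen, and it ignores shadows. We recover $\sigma$ and not $f$, so there is no conflict with \cite{SU}. We do not settle the deterministic conjecture of \cite{AQ} in higher dimensions.

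\section{Main Results}
A \emph{path} is a smooth map $\gamma:I\to\R^3$ of a compact interval with $\dot\gamma\ne0$. Its tangent line at $\gamma(s)$ is $\ell_s$. Let $A_s$ be the average over all rotations about $\ell_s$, acting on functions or measures.

Let $\sigma$ be a finite positive measure with compact support in $\R^3$. The \emph{speckled scene of power $\sigma$} is the centered complex Gaussian random distribution $f$ with
\begin{equation}\label{cov}
\E\,\langle f,\varphi\rangle\overline{\langle f,\psi\rangle}=\int\varphi\bar\psi\,\d\sigma,\qquad
\E\,\langle f,\varphi\rangle\langle f,\psi\rangle=0 .
\end{equation}
One can take $f=\sum\zeta_je_j\sigma$, with $e_j$ a real orthonormal basis of $L^2(\sigma)$ and $\zeta_j$ independent standard complex Gaussians. The series converges almost surely in $H^{-2}(\R^3)$. We assume that
\begin{equation}\label{A1}
\text{every circle has $\sigma$-measure zero.}
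\end{equation}
This holds for all integrable densities on surfaces or in space. We say that the data \emph{determine} an object if one rule, independent of the unknowns, produces it from $R_\gamma f$ with probability one.

Set $\rho(s,y)=\frac12|y-\gamma(s)|^2$ and $\dot\rho=\partial_s\rho$. The data are equivalent to the smooth function
\[
F(s,\lambda)=\int e^{\i\lambda r^2/2}R_\gamma f(r,s)\,\d r=\langle f,e^{\i\lambda\rho(s,\cdot)}\rangle .
\]
For $s$ in the interior of $I$, real $\tau,t$ and large $\Lambda$, define
\begin{align}
C_\Lambda(s,\tau,t)&=\frac1\Lambda\int_\Lambda^{2\Lambda}F(s+t/\lambda,\lambda+\tau)\overline{F(s,\lambda)}\,\d\lambda,\label{CL}\\
C_{\gamma,\sigma}(s,\tau,t)&=\int e^{\i(\tau\rho(s,y)+t\dot\rho(s,y))}\,\d\sigma(y).\label{C}
\end{align}
The correlation \eqref{CL} is computed from the data without knowing $\gamma$.

\begin{theorem}\label{thm_corr}
Assume \eqref{A1}. For all but countably many $s$, and for each $(\tau,t)$, we have $C_\Lambda\to C_{\gamma,\sigma}$ almost surely as $\Lambda\to\infty$. The limit does not change if a continuous function of compact support is added to $R_\gamma f$. In particular, the data determine $C_{\gamma,\sigma}$.
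\end{theorem}

The fibers of $y\mapsto(\rho,\dot\rho)$ are the orbits of the rotations about $\ell_s$. So if $\gamma$ is known, knowing $C_{\gamma,\sigma}(s,\cdot,\cdot)$ is the same as knowing $A_s\sigma$. This gives all spherical means of $\sigma$ with centers on $\ell_s$.

\begin{theorem}\label{thm_uniq}
Assume \eqref{A1}, and let $\gamma$ be known.
\begin{enumerate}
\item[(a)] If the curvature and the torsion of $\gamma$ are nonzero at some point, the data determine $\sigma$.
\item[(b)] If $\gamma$ lies in a plane and is not straight, the data determine the even part of $\sigma$ with respect to that plane, and their law depends on nothing else. In particular, they determine $\sigma$ if it lies on a given side of the plane.
\item[(c)] If $\gamma$ is straight, the data determine $A_s\sigma$, which is independent of $s$, and their law depends on nothing else.
\end{enumerate}
\end{theorem}

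Let $\Pi=\{y_3=0\}$. We now look at two configurations. In a \emph{level flight}, $\gamma\subset\Pi$ and $\supp\sigma\subset\{y_3<0\}$. Over \emph{flat ground}, $\sigma$ is an integrable density on $\Pi$ and $\gamma_3\ge0$. In both cases $p(s)=(\gamma_1(s),\gamma_2(s))$ is the \emph{track}. In the stability estimates, $\nu$ stands for the difference of two powers.

\begin{theorem}\label{thm_3D}
Let $\gamma\subset\Pi$, and let $K\subset\{y_3<0\}$ be compact with nonempty interior. If the tangent lines of $\gamma$ cover $\Pi$, then
\begin{equation}\label{stab3}
\|\nu\|_{H^{-1/2}(\R^3)}^2\le C\int_I\|A_s\nu\|_{L^2(\R^3)}^2\,\d s,\qquad \nu\in L^2(K).
\end{equation}
If they miss a point of $\Pi$, there are no $N$, $C$ such that $\|\nu\|_{H^{-N}}\le C\sup_s\|A_s\nu\|_{H^N}$ for all $\nu\in C_0^\infty(K)$.
\end{theorem}

If the tangents of a closed curve miss a point, the curve winds monotonically around that point, and its rotation index equals this nonzero winding number. Hence \eqref{stab3} holds for every figure eight, of any size. It fails for every closed convex path. Since $A_s$ commutes with radial convolutions, \eqref{stab3} also applies to measures on unknown surfaces after they are mollified.

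Over flat ground much less turning is needed. Assume $\dot p\ne0$, and let $M_s$ be the reflection of $\Pi$ in the tangent line of the track at $p(s)$. On $\Pi$, the fibers of $(\rho,\dot\rho)$ are the pairs $\{y,M_sy\}$. So Theorem~\ref{thm_corr} gives $\sigma+M_s\sigma$, the image with its mirror artifact. Let $\theta$ be the smaller of $\pi/4$ and the oscillation of the heading angle $\arg\dot p$.

\begin{theorem}\label{thm_flat}
There is an absolute constant $C_0$ with the following properties. If $\theta>0$, there is a probability measure $\mu$ on $I$, depending only on the track, such that
\begin{equation}\label{stab2}
\|\nu\|_{L^2(\Pi)}\le\frac{C_0}{\theta}\Big(\int_I\|\nu+M_s\nu\|_{L^2(\Pi)}^2\,\d\mu(s)\Big)^{1/2},\qquad\nu\in L^2(\Pi).
\end{equation}
Conversely, for every track there is $0\ne\nu\in C_0^\infty(\Pi)$ with $\|\nu+M_s\nu\|_{L^2}\le C_0\theta\|\nu\|_{L^2}$ for all $s$.
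\end{theorem}

There is no loss of derivatives, and the constant does not depend on the length or shape of the track, or on the size of the scene. Let $M=\int M_s\,\d\mu$ be the averaged artifact operator. Then \eqref{stab2} says that $\Id+M\ge\theta^2/(2C_0^2)$. For $\sigma\in L^2$, the artifact is therefore removed by the convergent series
\[
\sigma=\frac12\sum_{j\ge0}\Big(\frac{\Id-M}2\Big)^j(\sigma+M\sigma).
\]

Finally, let the path be unknown, including its speed. Put
\[
Y(y)=(-y_1,-y_2,|y|^2/2),\qquad m_j(\xi)=\int\big(\xi\cdot(Y-Y_\sigma)\big)^j\d\sigma,\quad\xi\in\R^3,
\]
where $Y_\sigma$ is the mean value of $Y$ with respect to $\sigma\neq0$. We call $\sigma$ \emph{nondegenerate} if the Jacobian $J$ of the polynomial map $m=(m_2,m_3,m_4)$ is not identically zero. This is an open and dense condition on finitely many moments; see Remark~\ref{rem_gen}.

\begin{theorem}\label{thm_auto}
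Let $\sigma$ be nondegenerate, and let the track of $\gamma$ be regular with nowhere vanishing curvature. Assume $C_{\gamma,\sigma}=C_{\tilde\gamma,\tilde\sigma}$, and that either
\begin{enumerate}
\item[(a)] both pairs are level flights, and $\gamma$ is not contained in a conic; or
\item[(b)] both pairs are flights over flat ground, at arbitrary variable altitudes.
\end{enumerate}
Then one isometry of $\Pi$, acting trivially on $y_3$, maps $(\tilde\gamma,\tilde\sigma)$ to $(\gamma,\sigma)$. For a level flight along a conic, the conclusion fails for every $\sigma$.
\end{theorem}

No nondegeneracy or curvature is assumed for the second pair. By Theorem~\ref{thm_corr}, one level pass along an unknown curve as in (a) determines the curve, the terrain and its reflectivity, up to a rigid motion.

\section{Proofs}

\subsection{Proof of Theorem~\ref{thm_corr}}
Two distinct spheres meet in a subset of a circle. By \eqref{A1}, only countably many spheres have positive measure. Since $\dot\gamma\ne0$, for all but countably many $s$ none of them is centered at $\gamma(s)$. Fix such an $s$, and write $\rho=\rho(s,\cdot)$, $F(\lambda)=F(s,\lambda)$. By Taylor's formula,
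\[
(\lambda+\tau)\rho(s+t/\lambda,y)=\lambda\rho+\tau\rho+t\dot\rho+O(1/\lambda)
\]
uniformly on $\supp\sigma$. Hence, by \eqref{cov},
\[
F(s+t/\lambda,\lambda+\tau)=G(\lambda)+E(\lambda),\qquad G(\lambda)=\langle f,e^{\i\lambda\rho}e^{\i(\tau\rho+t\dot\rho)}\rangle,
\]
with $\E|E(\lambda)|^2\le C\lambda^{-2}$. In particular, $|E|^2$ is almost surely integrable near $+\infty$.

By \eqref{cov}, the Gaussian process $(G,F)$ is stationary in $\lambda$. By Birkhoff's ergodic theorem, the averages of $G\bar F$, $|F|^2$ and $|G|^2$ over $[\Lambda,2\Lambda]$ have finite limits almost surely. The average of $G\bar F$ has expectation $C_{\gamma,\sigma}(s,\tau,t)$. By Wick's formula, its variance is
\begin{equation}\label{var}
\iint\Big|\frac1\Lambda\int_\Lambda^{2\Lambda}e^{\i\lambda(\rho(x)-\rho(y))}\d\lambda\Big|^2\d\sigma(x)\,\d\sigma(y).
\end{equation}
This tends to $(\sigma\otimes\sigma)\{\rho(x)=\rho(y)\}=0$. So the limit is $C_{\gamma,\sigma}(s,\tau,t)$. The average of $E\bar F$ tends to zero by the Cauchy--Schwarz inequality.

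A continuous compactly supported error in the data changes $F(s,\lambda)$ by $o(1)$ as $\lambda\to\infty$, uniformly in $s$, by the Riemann--Lebesgue lemma. By Cauchy--Schwarz again, the limit is not affected. Finally, by Fubini's theorem, almost surely $C_\Lambda\to C_{\gamma,\sigma}$ for almost every $(s,\tau,t)$. This determines the continuous function $C_{\gamma,\sigma}$. \qed

\begin{remark}
If the image of $\sigma$ under $\rho$ has a bounded density, then \eqref{var} is $O(\Lambda^{-1})$. In that case $\E|C_\Lambda-C_{\gamma,\sigma}|^2=O(\Lambda^{-1})$.
\end{remark}

\subsection{Proof of Theorem~\ref{thm_uniq}}
The law of the data depends on $\sigma$ only through the integrals of the functions $e^{\i\lambda\rho(s,\cdot)-\i\lambda'\rho(s',\cdot)}$. These functions are even in case (b), and rotation invariant in case (c). This proves the statements about the law. Together with Theorem~\ref{thm_corr}, it proves (c).

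Let $\nu\ne0$ be a real measure of compact support with $A_s\nu=0$ for all $s$. As in \cite{AQ}, consider the polynomials
\begin{equation}\label{Q}
Q_k(x)=\int|x-y|^{2k}\,\d\nu(y),\qquad\Delta Q_k=2k(2k+1)Q_{k-1}.
\end{equation}
They vanish on every $\ell_s$. They are not all zero, since otherwise $e^{-|x|^2}*\nu=0$. The first nonzero one, $h$, is harmonic.

In case (b), we apply this to the even part of a difference of two powers, so $\nu$ and $h$ are even. The tangent lines cover an open subset of the plane. Hence $h$ has zero Cauchy data on the plane, and $h=0$. This contradiction proves (b).

In case (a), we use that a harmonic function cannot vanish on a surface with a cuspidal edge. This observation is due to Agranovsky \cite{Agr}; here is a proof in our case. Restrict to an open arc with nonzero curvature and torsion. Let $N\ge1$ be the smallest order of vanishing of $h$ on it, attained at $\gamma(0)=0$. Take $s$ to be arc length, and use the Frenet frame at $0$ as coordinate axes. All derivatives of $h$ of order $N-1$ vanish along the arc. Differentiating them along it, we see that the leading Taylor term $h_N$ of $h$ is independent of $x_1$. It is then a harmonic form in $(x_2,x_3)$, so its linear factors are simple.

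The line $\ell_s$ meets the plane $x_1=0$ at a point $x(s)$ with
\[
x_2(s)=-\tfrac12\kappa s^2+O(s^3),\qquad x_3(s)=-\tfrac13\kappa\tau_0s^3+O(s^4),
\]
where $\kappa$ and $\tau_0$ are the curvature and the torsion at $0$. Since $x_3^2$ does not divide $h_N$, the function $h_N(x(s))$ vanishes to order exactly $2N$ or $2N+1$. But $(h-h_N)(x(s))=O(s^{2N+2})$. This contradicts $h(x(s))=0$. \qed

\begin{remark}\label{rem_det}
For a level flight, $Y$ is a diffeomorphism of $\{y_3<0\}$ onto its image. Up to a phase factor, $F(s,\lambda)$ is the Fourier transform of $Y_*f$ at $-\lambda(p(s),1)$. Let the track be algebraic, so that $P(p(s),1)=0$ with $P\neq0$ homogeneous. Then $R_\gamma f=0$ whenever $Y_*f=P(D)g$ with $g\in C_0^\infty$. So for a lemniscate, $R_\gamma$ has an infinite dimensional kernel in every ball below $\Pi$, while $\sigma$ is determined stably.
\end{remark}

\subsection{Proof of Theorem~\ref{thm_3D}}
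For any line $\ell$, let $A_\ell$ be the average over rotations about it. For $\nu\in L^2$ with compact support, set
\[
\phi_\lambda(x)=\frac1{4\pi}\int_{S^2}e^{\i\lambda x\cdot\omega}\hat\nu(\lambda\omega)\,\d\omega,\qquad
e(x)=\frac1{2\pi^3}\int_0^\infty\lambda^3|\phi_\lambda(x)|^2\,\d\lambda\in[0,\infty].
\]
The next identity allows us to trade one family of lines for another.

\begin{proposition}\label{pr_line}
For every line $\ell$, we have $\|A_\ell\nu\|^2_{L^2}=\int_\ell e$.
\end{proposition}

\begin{proof}
The definition of $e$ commutes with rigid motions, so let $\ell$ be the $x_1$-axis. Then $\widehat{A_\ell\nu}(\lambda\omega)=g(\lambda,\omega_1)$ for some $g$, and
\[
\phi_\lambda(x_1,0,0)=\frac12\int_{-1}^1e^{\i\lambda x_1u}g(\lambda,u)\,\d u .
\]
Plancherel's theorem in one and in three variables gives
\[
\int_\ell|\phi_\lambda|^2=\frac\pi{2\lambda}\int|g|^2\,\d u,\qquad
\|A_\ell\nu\|^2=\frac1{4\pi^2}\iint\lambda^2|g|^2\,\d u\,\d\lambda .\qedhere
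\]
\end{proof}

Assume that the tangents cover $\Pi$. Let $s$ be arc length, $\kappa(s)$ the curvature, and $\mathcal D=\int_I\|A_s\nu\|^2\d s$. The map $(s,a)\mapsto x=\gamma(s)+a\dot\gamma(s)$ is onto $\Pi$, its Jacobian is $|a\kappa(s)|$, and $|a|\le C(1+|x|)$. By Proposition~\ref{pr_line} and the area formula,
\[
\int_\Pi\frac{e(x)}{1+|x|}\,\d x\le C\int_I|\kappa(s)|\Big(\int_{\ell_s}e\Big)\d s\le C\mathcal D .
\]
The average of $|x-o|^{-1}$ over $o$ in the unit disc of $\Pi$ is at most $C/(1+|x|)$. So for some $o$ in that disc, $\int_\Pi e(x)|x-o|^{-1}\d x\le C\mathcal D$. In polar coordinates about $o$, Proposition~\ref{pr_line} turns this into
\begin{equation}\label{pencil}
\int_0^\pi\|A_{o+\R u(\alpha)}\nu\|^2\,\d\alpha\le C\mathcal D,\qquad u(\alpha)=(\cos\alpha,\sin\alpha,0).
\end{equation}
We have replaced the tangents by a pencil of lines through one point.

Let $\nu^+$ be the even part of $\nu$ with respect to $\Pi$. It has the same averages as $\nu$ about lines in $\Pi$. Write $\nu^+=\sum_l\nu^+_l$ for its expansion in spherical harmonics of degree $l$ about $o$. On harmonics of degree $l$, averaging about the axis $u$ is the projection onto the zonal harmonic. The squared norm of the projection of $Z$ is $\frac{4\pi}{2l+1}|Z(u)|^2$. The mean of this form over the equator is diagonal in the standard basis $Z_{lk}$, with eigenvalues $\frac{4\pi}{2l+1}|Z_{lk}(u(0))|^2$. By the addition theorem, these are the Fourier coefficients of the Legendre polynomial
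\[
P_l(\cos\alpha)=\sum_{j=0}^lc_jc_{l-j}e^{\i(l-2j)\alpha},\qquad c_j=4^{-j}\binom{2j}j\ge\frac1{2\sqrt{j+1}} .
\]
The $Z_{lk}$ that are even in $y_3$ are exactly those with $l-k$ even. Their eigenvalues are therefore at least $1/(4(l+1))$, and \eqref{pencil} gives
\begin{equation}\label{sh}
\sum_l(l+1)^{-1}\|\nu^+_l\|^2\le C\mathcal D .
\end{equation}

Choose $\chi\in C_0^\infty(\{y_3<0\})$ equal to $1$ on $K$, so that $\nu=2\chi\nu^+$. The bound $\sum_l(l+1)^{2j}\|(\chi\varphi)_l\|^2\le C\|\varphi\|^2_{H^j}$ holds for $j=0,1$, uniformly in $o$. By interpolation it holds for $j=1/2$. Together with \eqref{sh}, this gives
\[
|\langle\nu,\varphi\rangle|=2|\langle\nu^+,\chi\varphi\rangle|\le C\mathcal D^{1/2}\|\varphi\|_{H^{1/2}},
\]
which is \eqref{stab3}.

Now let $q\in\Pi$ lie on no tangent line. The rotations about $\ell_s$ are generated by the field $V_s=(\dot\gamma\times(y-\gamma))\cdot\nabla$, and $A_sV_s=0$. For $\psi(y)=|y-q|^2$ we have
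\[
|V_s\psi|=2|y_3|\dist(q,\ell_s)\ge c>0\quad\text{on }I\times K .
\]
Take a real $0\ne\chi\in C_0^\infty(K)$, and set $\nu_k=\chi\cos(k\psi)$. Iterating the identity
\[
A_s(\chi e^{\i k\psi})=\frac{\i}{k}A_s\Big(e^{\i k\psi}\,V_s\frac{\chi}{V_s\psi}\Big),
\]
we get $\sup_s\|A_s\nu_k\|_{H^N}=O(k^{-\infty})$. On the other hand, $\|\nu_k\|_{H^{-N}}\ge\|\nu_k\|^2_{L^2}/\|\nu_k\|_{H^N}\ge ck^{-N}$ for large $k$. \qed

\subsection{Proof of Theorem~\ref{thm_flat}}
In this proof, norms are in $L^2$ and all constants are absolute. Identify $\Pi$ with $\C$. After a rotation, there is a subarc with endpoints $s_0,s_1$ on which the heading $\alpha(s)$ stays in $[0,\theta]$, with $\alpha(s_0)=0$ and $\alpha(s_1)=\theta$. We use only this subarc. Put the origin at the intersection of its two extreme tangents. Then
\[
M_sz=e^{2\i\alpha}\bar z+2\i\,d\,e^{\i\alpha},
\]
where $d=d(s)$ is the signed distance from the origin to the tangent, and $d(s_0)=d(s_1)=0$. Let $D=\max|d|$.

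The product $O=M_{s_1}M_{s_0}$ is the rotation by $2\theta$. A direct computation shows that $(M_sO)^2$ is the translation $T_v$ by $v=-4d\sin\theta\,e^{\i(\alpha-\theta)}$. Hence $(T_vM_{s_0})^2$ is the \emph{real} translation by
\[
w(s)=v+\bar v=-8d(s)\sin\theta\cos(\theta-\alpha(s)).
\]
It is a product of fourteen reflections, each equal to $M_s$, $M_{s_0}$ or $M_{s_1}$. Set $W=\max|w|\ge8D\sin\theta\cos\theta$.

By continuity, $\alpha$ takes all values in $[0,\theta]$, and $|w|$ takes all values in $[0,W]$. Assign to each value the first $s$ at which it is taken. Let $\mu_1,\mu_2$ be the images of the uniform probability measures on these two intervals, and put $\mu=\frac14(\delta_{s_0}+\delta_{s_1}+\mu_1+\mu_2)$. Set
\[
\eps(s)=\|\nu+M_s\nu\|,\qquad\eps^2=\int\eps(s)^2\,\d\mu .
\]
A product of an even number of the $M_s$ moves $\nu$ by at most the sum of the corresponding $\eps(s)$. Therefore
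\begin{equation}\label{almost}
\|\nu-O\nu\|\le C\eps,\qquad\Big\|\nu-\frac12\int_{-1}^1T_{tW}\nu\,\d t\Big\|\le C\eps .
\end{equation}

Let $g(\lambda,\varphi)$ be the unitary Fourier transform of $\nu$ at $\lambda e^{\i\varphi}$. We first show that
\begin{equation}\label{sector}
\|g\|_{L^2(S)}\le C\eps,\qquad S=\{0\le\varphi\le\theta\}.
\end{equation}
On the part of $S$ where $4\lambda D\sin\theta\ge1$, the number $x=W\lambda\cos\varphi$ satisfies $x\ge8\lambda D\sin\theta\cos^2\theta\ge1$. The multiplier $1-(\sin x)/x$ in the second estimate of \eqref{almost} is then at least $1-\sin1$. This proves \eqref{sector} on that part.

Let $S'$ be the rest of $S$. The Fourier transform of $M_s\nu$ is $e^{\i\Phi}g(\lambda,2\alpha-\varphi)$, with $\Phi=-2\lambda d\sin(\varphi-\alpha)$, and $|\Phi|\le1/2$ on $S'$. For $\varphi,\varphi'\in[0,\theta]$, use the reflection assigned to the heading $\alpha=(\varphi+\varphi')/2$. Let $\|\cdot\|_*$ be the $L^2$ norm for the measure $\lambda\,\d\lambda\,\d\varphi\,\d\varphi'$ on $S'\times[0,\theta]$. Since $\d\varphi\,\d\varphi'=2\,\d\varphi\,\d\alpha$,
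\[
\|g(\lambda,\varphi)+e^{\i\Phi}g(\lambda,\varphi')\|_*^2\le2\theta\int\eps(s)^2\,\d\mu_1\le8\theta\eps^2 .
\]
Moreover,
\[
\|g(\lambda,\varphi)+g(\lambda,\varphi')\|_*^2\ge2\theta\|g\|_{L^2(S')}^2,\qquad
\|(1-e^{\i\Phi})g(\lambda,\varphi')\|_*^2\le\tfrac14\theta\|g\|_{L^2(S')}^2 .
\]
The first inequality holds because the cross term is the integral of $2|\int_0^\theta g\,\d\varphi|^2\ge0$. So $(\sqrt2-\frac12)\|g\|_{L^2(S')}\le\sqrt8\,\eps$, and \eqref{sector} follows.

Next, let $S_j=\{|\varphi-2j\theta|\le\theta\}$ for $0\le j<N=\lceil\pi/\theta\rceil$. These sectors cover the plane, and almost every point lies in at most two of them. By \eqref{sector} and the bound $\eps(s_0)\le2\eps$, we have $\|g\|_{L^2(S_0)}\le C\eps$. Since $OS_j=S_{j+1}$, the first estimate of \eqref{almost} and Cauchy--Schwarz give
\[
\|g\|_{L^2(S_j)}\le\|g\|_{L^2(S_0)}+\sum_{i<j}\|g\circ O-g\|_{L^2(S_i)}\le C\sqrt N\,\eps .
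\]
Summing the squares, we get $\|\nu\|\le CN\eps$, which is \eqref{stab2}.

The converse is trivial for $\theta=\pi/4$. Otherwise, let $L$ be the length of the whole track. Put the origin on the track, with the real axis tangent to it. Then $|\alpha|\le\theta$ and $|d|\le L\theta$, so $|M_sz-\bar z|\le2\theta(|z|+L)$. Take $\nu(z)=\nu_0(z/L)$, with a fixed nonzero $\nu_0\in C_0^\infty$ satisfying $\nu_0(\bar z)=-\nu_0(z)$. The mean value theorem gives $\|\nu+M_s\nu\|\le C\theta\|\nu\|$. \qed

\subsection{Proof of Theorem~\ref{thm_auto}}
In both configurations $y_3\gamma_3=0$ on $\supp\sigma$, so
\[
\rho(s,y)=\xi(s)\cdot Y(y)+\tfrac12|\gamma(s)|^2,\qquad\xi(s)=(p(s),1).
\]
By hypothesis, the images of $\sigma$ under $(\rho,\dot\rho)$ and of $\tilde\sigma$ under $(\tilde\rho,\dot{\tilde\rho})$ coincide. Comparing their means and central moments, we get
\begin{gather}
\xi\cdot Y_\sigma+\tfrac12|\gamma|^2=\tilde\xi\cdot Y_{\tilde\sigma}+\tfrac12|\tilde\gamma|^2,\label{mean}\\
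m_j\circ X=\tilde m_j\circ\tilde X\quad\text{for all }j,\label{mom}
\end{gather}
where $X(s,a,b)=a\xi(s)+b\dot\xi(s)$, and similarly for $\tilde X$. This is a problem of tomography with unknown views. We follow the idea of the common lines method \cite{vanHeel}; see \cite{ERSS} for continuous motions. The point is to prove that the common lines of the two pairs must correspond.

\begin{proposition}\label{pr_L}
There is an invertible matrix $L$ with $\tilde\xi=L\xi$ on $I$.
\end{proposition}

\begin{proof}
The determinant $w=\det(\xi,\dot\xi,\ddot\xi)$ never vanishes, by the curvature assumption. The Jacobian of $X$ is $bw(s)$, so \eqref{mom} gives $w\,J(X)=\tilde w\,\tilde J(\tilde X)$. Let $E_s$ be the plane spanned by $\xi(s)$ and $\dot\xi(s)$. The set $\{J=0\}$ contains only finitely many planes, and $s\mapsto E_s$ is locally injective. Hence $\tilde w(s)\ne0$ for all but finitely many $s$.

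Fix an interior $s_0$ with $\tilde w(s_0)\neq0$, and let $z_0=(s_0,1,0)$. The Jacobians of $X$ and $\tilde X$ vanish simply on $\{b=0\}$ near $z_0$. There the kernels of both differentials are spanned by $\partial_s-a\partial_b$, which is transverse to $\{b=0\}$. So both maps are Whitney folds at $z_0$. By the normal form of a fold \cite[Appendix C.4]{H}, near $z_0$ there are smooth involutions $\iota,\tilde\iota$ whose orbits are the fibers of $X$, respectively $\tilde X$. Their differentials at $z_0$ equal $1$ on the fold and $-1$ on the kernel. Therefore $T=\tilde\iota\circ\iota$ satisfies
\[
T(z_0)=z_0,\qquad\d T(z_0)=\Id,\qquad H\circ T=H,
\]
where $H=m\circ X=\tilde m\circ\tilde X$.

We claim that $T=\Id$. Choose a nonzero polynomial $P$ vanishing on the critical values of $m:\C^3\to\C^3$. Since $J\not\equiv0$, we have $P\circ m\not\equiv0$. So $P(H(z))\ne0$ for a dense set of $z$ near $z_0$. By B\'ezout's theorem, a regular value of $m$ has at most $2\cdot3\cdot4$ preimages. For such $z$, the fiber of $H$ through $z$ thus has at most $48$ points near $z_0$. As $T$ is injective, it follows that $T^nz=z$ with $n=48!$, if $z$ is close enough to $z_0$. By continuity, $T^n=\Id$ near $z_0$. The map $U=n^{-1}\sum_{j<n}T^j$ then satisfies $U\circ T=U$ and $\d U(z_0)=\Id$. This proves the claim, so $\iota=\tilde\iota$.

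Define linear maps $L_s:E_s\to\R^3$ by $L_sX(s,a,b)=\tilde X(s,a,b)$. For $s\ne s'$ close to $s_0$, the two tangents of the track meet close to $p(s_0)$. Thus $X(s,1,b)=X(s',1,b')$ with $b,b'$ small. Since $\iota=\tilde\iota$, the same equality holds for $\tilde X$. So $L_s=L_{s'}$ on the line $E_s\cap E_{s'}$.

Fix two such parameters $s',s''$. The maps $L_{s'}$ and $L_{s''}$ are restrictions of one linear map $L$ on $\R^3$. For any other $s$ near $s_0$, the lines $E_s\cap E_{s'}$ and $E_s\cap E_{s''}$ are distinct, because $X$ is at most two-to-one near $z_0$. They span $E_s$, so $L_s=L|_{E_s}$, and $\tilde\xi=L\xi$ near $s_0$.

We have shown that the continuous matrix function $(\tilde\xi,\dot{\tilde\xi},\ddot{\tilde\xi})(\xi,\dot\xi,\ddot\xi)^{-1}$ is invertible and locally constant outside a finite set. Hence it is constant on $I$.
\end{proof}

The vectors $\xi(s)$ span $\R^3$, and the last components of $\xi$ and $\tilde\xi$ equal $1$. So the last row of $L$ is $(0,0,1)$, and
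\[
\tilde p=Bp+c,\qquad L^T(u,v)=(B^Tu,\,c\cdot u+v),\quad(u,v)\in\R^2\times\R .
\]

In case (a), \eqref{mean} says that a polynomial of degree at most two, with quadratic part $|Bp|^2-|p|^2$, vanishes on $\gamma$. Since $\gamma$ is not in a conic, $B$ is orthogonal. After an isometry, $\tilde\gamma=\gamma$. Then $A_s\tilde\sigma=A_s\sigma$ for all $s$, and the proof of Theorem~\ref{thm_uniq}(b) gives $\tilde\sigma=\sigma$.

In case (b), \eqref{mom} gives $m_j=\tilde m_j\circ L$ on an open set, hence everywhere, for all $j$. A measure of compact support is determined by its moments. So the affine map $Z\mapsto L^T(Z-Y_{\tilde\sigma})+Y_\sigma$ takes $Y_*\tilde\sigma$ to $Y_*\sigma$. Both measures are carried by the paraboloid $Y(\Pi)$, and $\tilde\sigma$ is a density. Therefore $|B^Ty|^2-|y|^2$ equals an affine function on a set of positive area, and $B$ is orthogonal.

After an isometry, $\tilde p=p$, and the same argument applies with $L=\Id$. Now $Y_*\tilde\sigma$ is a translate of $Y_*\sigma$. A paraboloid meets a nontrivial translate of itself in a set of zero area, so $\tilde\sigma=\sigma$. Then \eqref{mean} gives $\tilde\gamma_3=\gamma_3$. The last statement of the theorem is the following example. \qed

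\begin{example}
This is the classical exceptional case for bipartite frameworks \cite{BR}. Let a level path lie on the conic $p\cdot Qp+2b\cdot p+c=0$, with $Q\ne0$ symmetric. For small $\eps\ne0$, set $B=(\Id+\eps Q)^{1/2}$ and $\tilde p=Bp$. For $y=(y',y_3)$ near $\supp\sigma$, define $\tilde y$ by
\[
\tilde y'=B^{-1}(y'-\eps b),\qquad|\tilde y|^2=|y|^2+\eps c,\qquad\tilde y_3<0 .
\]
This is a diffeomorphism close to the identity. On the conic, $|\tilde p|^2=|p|^2-2\eps b\cdot p-\eps c$. Hence $|\tilde y-\tilde\gamma(s)|=|y-\gamma(s)|$ for all $y$ and $s$. The deformed scene, seen from the deformed path, gives exactly the same data. The two parameterized paths are not congruent, since $B$ is not orthogonal. In particular, a circular flight over unknown terrain cannot determine its own radius.
\end{example}

\begin{remark}\label{rem_gen}
Let a surface or a volume contain four points whose images $Y_i$ are affinely independent. For unit masses at those points, the numbers $t_i=\xi\cdot(Y_i-Y_\sigma)$ range over the hyperplane $\sum t_i=0$, and $m_j=\sum t_i^j$. The power sums of degrees $2,3,4$ are algebraically independent there, so $J\not\equiv0$. Approximating the masses by densities gives a nondegenerate density. The coefficients of $J$ are rational functions of finitely many moments. Taking convex combinations, we see that the nondegenerate densities are open and dense in $L^1$ among the nonnegative ones.
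\end{remark}

\section{Centers on a surface: thermoacoustic tomography}
In thermoacoustic tomography with constant speed, the centers in \eqref{R} run over a surface $\Gamma\subset\R^3$. Singularities of sources on the two sides of $\Gamma$ can cancel \cite[Section~4]{SU}. Also, $f$ is not determined when $\Gamma$ lies on the zero set of a homogeneous harmonic polynomial; see \cite{Agr}. For speckled sources, only planes are exceptional.

Indeed, let $\Gamma$ be smooth, connected and not contained in a plane, and assume \eqref{A1}. Apply Theorem~\ref{thm_corr} to countably many curves in $\Gamma$ whose tangent lines are dense among all lines tangent to $\Gamma$. We obtain the polynomials \eqref{Q}, formed with $\sigma$, on every tangent plane. The map $(x,v)\mapsto x+v$ from $T\Gamma$ to $\R^3$ is a submersion wherever $v$ is not in the kernel of the second fundamental form. So the tangent planes cover an open set, and these polynomials are known everywhere. They determine $e^{-|x|^2}*\sigma$, and hence $\sigma$. Thus any non-planar piece of a detector surface determines the power of the sources on both of its sides.

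\begin{thebibliography}{99}

\bibitem{Agr} M.~Agranovsky, Ruled nodal surfaces of Laplace eigenfunctions and injectivity sets for the spherical mean Radon transform in $\R^3$, \emph{J. Spectr. Theory} 7 (2017), 1039--1099.

\bibitem{AQ} M.~Agranovsky and E.~T. Quinto, Injectivity sets for the Radon transform over circles and complete systems of radial functions, \emph{J. Funct. Anal.} 139 (1996), 383--414.

\bibitem{BR} E.~Bolker and B.~Roth, When is a bipartite graph a rigid framework?, \emph{Pacific J. Math.} 90 (1980), 27--44.

\bibitem{Caday} P.~Caday, Cancellation of singularities for synthetic aperture radar, \emph{Inverse Problems} 31 (2015), 015002.

\bibitem{ERSS} P.~Elbau, M.~Ritsch-Marte, O.~Scherzer and D.~Schmutz, Motion reconstruction for optical tomography of trapped objects, \emph{Inverse Problems} 36 (2020), 044004.

\bibitem{Goodman} J.~W. Goodman, Some fundamental properties of speckle, \emph{J. Opt. Soc. Amer.} 66 (1976), 1145--1150.

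\bibitem{Green} P.~E. Green, Radar measurements of target scattering properties, in \emph{Radar Astronomy} (J.~V. Evans and T.~Hagfors, eds.), McGraw-Hill, 1968.

\bibitem{HLP} T.~Helin, M.~Lassas and L.~P\"aiv\"arinta, Inverse acoustic scattering problem in half-space with anisotropic random impedance, \emph{J. Differential Equations} 262 (2017), 3139--3168.

\bibitem{Homan} A.~Homan, Cancellation of singularities in SAR for curved flight paths and non-flat topography, arXiv:1401.4014.

\bibitem{H} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators III}, Springer, 1985.

\bibitem{KC} K.~Knaell and G.~Cardillo, Radar tomography for the generation of three-dimensional images, \emph{IEE Proc. Radar Sonar Navig.} 142 (1995), 54--60.

\bibitem{LPS} M.~Lassas, L.~P\"aiv\"arinta and E.~Saksman, Inverse scattering problem for a two dimensional random potential, \emph{Comm. Math. Phys.} 279 (2008), 669--703.

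\bibitem{NC03} C.~Nolan and M.~Cheney, Synthetic aperture inversion for arbitrary flight paths and nonflat topography, \emph{IEEE Trans. Image Process.} 12 (2003), 1035--1043.

\bibitem{NC04} C.~Nolan and M.~Cheney, Microlocal analysis of synthetic aperture radar imaging, \emph{J. Fourier Anal. Appl.} 10 (2004), 133--148.

\bibitem{OQ} C.~Oliver and S.~Quegan, \emph{Understanding Synthetic Aperture Radar Images}, Artech House, 1998.

\bibitem{POC} S.~Palm, H.~Oriot and H.~Cantalloube, Radargrammetric DEM extraction over urban area using circular SAR imagery, \emph{IEEE Trans. Geosci. Remote Sens.} 50 (2012), 4720--4725.

\bibitem{SU} P.~Stefanov and G.~Uhlmann, Is a curved flight path in SAR better than a straight one?, \emph{SIAM J. Appl. Math.} 73 (2013), 1596--1612; arXiv:1205.0861.

\bibitem{vanHeel} M.~van Heel, Angular reconstitution: a posteriori assignment of projection directions for 3D reconstruction, \emph{Ultramicroscopy} 21 (1987), 111--123.

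\bibitem{Wagstaff} R.~Wagstaff, Iterative technique for ambient-noise horizontal-directionality estimation from towed line-array data, \emph{J. Acoust. Soc. Amer.} 63 (1978), 863--869.

\end{thebibliography}

\end{document}
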